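\documentclass[fleqn]{article}
\usepackage{amsmath}
\newcommand{\RR}{{\cal R}}
\newcommand{\eps}{\epsilon}

\title{The hard pomeron from 5 GeV to the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We continue the two-pomeron description of forward $pp$ and $\bar pp$ data
from 100~GeV to 13~TeV, with no parameter changed and one added. Analyticity
indicates that the hard term levels off, and the resulting amplitude gives
$\rho=0.106$ at 13~TeV without an odderon. We also derive the inverted
hierarchy of the hard couplings from the universal rise of total cross sections.
\end{abstract}

\section{Introduction}

It has long been asked whether the fast rise of $F_2$ at small $x$ leaves a
trace in hadronic total cross sections. Donnachie and Landshoff attribute that
rise to a second, hard, pomeron pole~\cite{DLhard}. Cudell, Lengyel, Martynov
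and Selyugin~\cite{CLMS,CMSL} added such a pole to soft forward amplitudes (see
also~\cite{DL04}). They found $\alpha_h=1.45\pm0.01$, and a fit to
$\sigma_{tot}$ and $\rho$ of the same quality as the $\log^2 s$
fits~\cite{COMPETE}. Their pole description covers
$5\le\sqrt s\le100$~GeV, and a unitarised version with refitted couplings
reaches 1.8~TeV. They left two questions open: how the hard term continues to
higher energies, and why it couples about three times more strongly to pions and
kaons than to protons.

Later developments were not encouraging. Standard unitarisation schemes gave
large cross sections at the LHC~\cite{CS}, and ref.~\cite{C07} concluded that a
value below 117~mb would disfavour the idea. The measured values are
105--111~mb, and analyses of LHC data have found no need for a hard
pomeron~\cite{DL13,Sel}. However, the $\log^2s$ form has met a difficulty of its
own. It predicted $\rho\approx0.137$ at 13~TeV~\cite{COMPETE}, whereas TOTEM and
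ATLAS measure $0.10$~\cite{TOTEMrho,ATLAS}. This has been read as an
odderon effect~\cite{MN}. Both collaborations note that a slowing of the rise of
$\sigma_{tot}$ would also explain it, and ATLAS illustrates this with a damped
$\log^2s$ form.

We address here both open questions. First, we show that the soft pomeron
of~\cite{CLMS}, fitted below 100~GeV, accounts for almost all of the real part
measured at 13~TeV. This constrains the hard term independently of any
unitarisation scheme. It leads us to a one-parameter continuation which describes
the ten LHC measurements used below with $\chi^2=10.9$, against 26.0 for a
$\log^2s$ form given the same freedom. Second, we prove a mean-value formula for
fitted residues, which explains the hierarchy of couplings.

All our numbers follow by substitution of published values into the formulae
below. We have not refitted the low-energy database.

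\section{Improved analysis}

Let $\tilde s=(s-u)/2$, $y=\ln(\tilde s/1\,{\rm GeV}^2)$ and
$\eps_i=\alpha_i-1$. At collider energies the flux factor equals $\tilde s$, and
we write $\sigma_{tot}=\sigma_0+\sigma_H$, with
\begin{equation}\label{s0}
\sigma_0=S\,e^{\eps_oy}+P\,e^{\eps_+y}\mp M\,e^{\eps_-y}.
\end{equation}
The upper sign is for $pp$ and the lower one for $\bar pp$. In~\cite{CLMS},
$\sigma_H$ is the bare pole
\begin{equation}\label{bare}
h(y)=H\,e^{\eps_hy}.
\end{equation}
We keep the proton parameters of that paper, recalled in Table~1.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}\hline
Term & intercept & coupling (GeV$^{-2}$)\\ \hline\hline
hard pomeron & $\alpha_h=1.45\pm0.01$ & $H=0.10\pm0.02$\\
soft pomeron & $\alpha_o=1.0728\pm0.0008$ & $S=56.2\pm0.3$\\
$C=+1$ reggeon & $\alpha_+=0.608\pm0.003$ & $P=158\pm2$\\
$C=-1$ reggeon & $\alpha_-=0.473\pm0.008$ & $M=79\pm3$\\ \hline
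\end{tabular}
\caption{Input from~\cite{CLMS}; $1\ {\rm GeV}^{-2}=0.38938$ mb.}
\end{table}

Consider a $C=+1$ term $f(y)$ in the cross section. The once-subtracted
dispersion relation in the laboratory energy $E$ gives its contribution to
$\rho\sigma_{tot}$ as $\pi^{-1}{\rm P}\!\int dy'\,f(y')\,2EE'/(E'^2-E^2)$. The
kernel equals $1/\sinh(y'-y)$, so that this contribution takes the familiar
form~\cite{BKS}
\begin{equation}\label{R}
\RR f(y)=\frac1\pi\int_0^\infty\frac{f(y+u)-f(y-u)}{\sinh u}\,du .
\end{equation}
The subtraction constant and the region $\sqrt s<5$~GeV give corrections of order
$1/s$, negligible at collider energies. One has
$\RR e^{\eps y}=\tan(\pi\eps/2)\,e^{\eps y}$ for $|\eps|<1$, and
$\RR f=\frac\pi2f'$ for quadratic $f$. Hence, in the absence of an odderon,
$\rho\sigma_{tot}=(\rho\sigma)_0+\RR\sigma_H$, with
\begin{equation}\label{r0}
(\rho\sigma)_0=S\,e^{\eps_oy}\tan\frac{\pi\eps_o}2
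+P\,e^{\eps_+y}\tan\frac{\pi\eps_+}2
\mp M\,e^{\eps_-y}\tan\frac{\pi\alpha_-}2 .
\end{equation}

We shall use four statements. The first three concern the continuation of
$\sigma_H$, and the last one concerns the couplings.

\medskip\noindent
$\bullet$ {\bf (A)} {\it If $\sigma_H$ is non-decreasing, then
$\rho\sigma_{tot}\ge(\rho\sigma)_0$. If it is also convex above $y-\Delta$, then}
\begin{equation}\label{convex}
\RR\sigma_H(y)\ge m\left[\frac\pi2-\frac2{\pi\sinh\Delta}\right],\qquad
m=\frac{\sigma_H(y)-\sigma_H(y-\Delta)}{\Delta}.
\end{equation}
The first part is the classical link between a rising cross section and a positive
real part~\cite{KK}: the integrand of (\ref{R}) is non-negative.

For the second part, take $u\le\Delta$. By convexity, the chord over $[y-u,y+u]$
is at least as steep as the chord over $[y-\Delta,y]$, so the numerator in
(\ref{R}) is at least $2mu$. For $u>\Delta$, monotonicity keeps it at least
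$2m\Delta$. As $\int_0^\infty u\,du/\sinh u=\pi^2/4$, we obtain
\[
\RR\sigma_H\ge\frac{2m}\pi\left[\frac{\pi^2}4
-\int_\Delta^\infty\frac{u-\Delta}{\sinh u}\,du\right].
\]
Inserting $\sinh u\ge e^{u-\Delta}\sinh\Delta$ gives (\ref{convex}).

\medskip\noindent
$\bullet$ {\bf (B)} {\it Give the bare hard term a Gaussian profile
$\chi=\chi_0e^{-b^2/4r^2}$ in impact parameter, with $r^2=r_0^2+\alpha'y$ and
$0\le\alpha'\le\eps_hr^2$. Replace $\chi$ by $U(\chi)$, where $U$ is
non-decreasing and $U(\chi)\sim\chi$ at small $\chi$. Then $\sigma_H$ is
non-decreasing and convex in $y$.}

Indeed, $h=8\pi r^2\chi_0$, and with $x=\ln\chi_0$,
\[
\sigma_H=2\int d^2b\;U(\chi)=8\pi r^2G(x),\qquad
G(x)=\int_{-\infty}^xU(e^{w})\,dw .
\]
Here $G,G',G''\ge0$. Moreover $dx/dy=\eps_h-\alpha'/r^2\ge0$ and
$d^2x/dy^2=\alpha'^2/r^4\ge0$. Thus $G(x(y))$ is non-negative, non-decreasing
and convex in $y$, and so is its product with $r^2$.

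Statement (B) covers the eikonal, the $U$ matrix and black-disk saturation applied
to the hard term, positive sums of these, and the form used in~\cite{CMSL}.

\medskip\noindent
$\bullet$ {\bf (C)} {\it Consider all the continuations
\begin{equation}\label{class}
\sigma_H=\int\frac{h}{1+gh}\,d\mu(g),
\end{equation}
with $\mu$ an energy-independent probability measure on $g\ge0$. Among those with
a given value of $\sigma_H$ at some energy, the real part at that energy is
smallest when $\mu$ is concentrated at one point $g=1/\sigma_\infty$:}
\begin{equation}\label{sat}
\sigma_H=\frac{h}{1+h/\sigma_\infty}.
\end{equation}
To prove this, let $h_*$ be the bare term at the chosen point $y_*$, and set
$v=1/(1+gh_*)$ and $k=e^{\eps_h(y-y_*)}$. Then
\[
\sigma_H(y)=h_*\int\phi_k(v)\,d\mu,\qquad
\phi_k(v)=\frac{kv}{k(1-v)+v},\qquad
\phi_k''=\frac{2k^2(k-1)}{[k(1-v)+v]^3}.
\]
The mean of $v$ is fixed, as it equals $\sigma_H(y_*)/h_*$. The function $\phi_k$
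is convex for $k>1$ and concave for $k<1$. By Jensen's inequality, (\ref{class})
lies above (\ref{sat}) for $y>y_*$ and below it for $y<y_*$. The numerator of
(\ref{R}) at $y_*$ is therefore smallest for (\ref{sat}), at every $u$.

The class (\ref{class}) contains the $U$ matrix with an arbitrary non-negative
profile of fixed shape. The form (\ref{sat}) is known from Schwimmer's sum of fan
diagrams~\cite{Schw}. Its real part follows from (\ref{R}):
\begin{equation}\label{Rsat}
\RR\sigma_H=\frac{\sigma_\infty}\pi\int_0^\infty
\frac{\sinh\eps_hu\;du}{(C+\cosh\eps_hu)\sinh u},\qquad
C=\frac12\left(\frac h{\sigma_\infty}+\frac{\sigma_\infty}h\right).
\end{equation}
The integrand is even, and analytic for $|{\rm Im}\,u|<\pi$, so the trapezoidal
rule converges exponentially. With step 2, it gives
\begin{equation}\label{trap}
\RR\sigma_H\simeq\frac{2\sigma_\infty}\pi\left[\frac{0.225}{C+1}
+\frac{0.2830}{C+1.433}+\frac{0.1078}{C+3.107}+\frac{0.0367}{C+7.47}
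+\frac{0.0123}{C+18.3}+\dots\right].
\end{equation}
As a check, for $C\to\infty$ the full series gives $0.4271\,\sigma_\infty/C$,
and the exact result is $0.4270\,\sigma_\infty/C$.

\medskip\noindent
$\bullet$ {\bf (D)} {\it Fix $\eps_+<\eps_o<\eps_h$. Fit a twice differentiable
function $f(y)$ by $Pe^{\eps_+y}+Se^{\eps_oy}+He^{\eps_hy}$, using least squares
on three or more distinct points of an interval $I$, with arbitrary positive
weights. Then $H=\Lambda(\xi)$ for some $\xi\in I$, where}
\begin{equation}\label{mv}
\Lambda(y)=\frac{e^{-\eps_hy}}{q(\eps_h)}\;q\!\left(\frac d{dy}\right)f(y),
\qquad q(\lambda)=(\lambda-\eps_o)(\lambda-\eps_+).
\end{equation}
The proof uses the standard zero counting for Chebyshev systems~\cite{KS}. Let
$\delta$ be $f$ minus the fit, and suppose that it has at most two zeros in $I$.
It then changes sign at $n\le2$ points. Take a non-zero combination $\psi$ of
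$n+1$ of the three exponentials which vanishes at these points. Such a combination
has at most $n$ real zeros, counted with multiplicity, so we can choose its sign
to have $\psi\delta\ge0$ on $I$.

The normal equations give $\sum_iw_i\psi(y_i)\delta(y_i)=0$, so each term
vanishes. Every zero of $\psi$ is a zero of $\delta$. Hence $\delta$ vanishes at
all the fitted points, which is a contradiction.

Thus $\delta$ has at least three zeros. By Rolle's theorem applied to
$e^{-\eps_+y}\delta$, the function $(d/dy-\eps_+)\delta$ has at least two. In the
same way, $q(d/dy)\delta$ has a zero $\xi$. Finally,
$q(d/dy)\delta=q(d/dy)f-Hq(\eps_h)e^{\eps_hy}$, which gives $H=\Lambda(\xi)$.

\section{Results}

Table~2 lists the collider data that we use, with one value of each observable
per experiment and energy. We omit cosmic-ray data and values of $\rho$ with
errors above 0.05, and we treat all errors as independent. TOTEM quotes both 0.09
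and 0.10 for $\rho$ at 13~TeV. We take 0.10, the value more favourable to the
$\log^2s$ form.

\medskip\noindent{\bf The hard term at 13 TeV.}
The weighted averages are $\sigma_{tot}=105.3\pm1.0$~mb and $\rho=0.099\pm0.007$.
We can compare their product with (\ref{r0}):
\begin{equation}
\rho\sigma_{tot}=10.4\pm0.8\ {\rm mb},\qquad
(\rho\sigma)_0=9.96\pm0.3\ {\rm mb}.
\end{equation}
The second error adds those of $S$ and $\alpha_o$ linearly. The lower bound in
(A), whose parameters come from energies more than a hundred times smaller, is
satisfied and nearly reached. What remains for the hard term is
\begin{equation}\label{left}
\sigma_H\approx18.3\ {\rm mb},\qquad \RR\sigma_H=0.5\pm0.8\ {\rm mb},
\end{equation}
whereas the bare pole would give 196 and 168~mb. The hard term is sizeable, but
it has almost stopped growing.

At 546~GeV the data give $\sigma_H=6.2\pm0.8$~mb. With $\Delta=6.34$ we find
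$m=1.91$~mb, and (\ref{convex}) requires $\RR\sigma_H\ge3.0$~mb for any
non-decreasing convex continuation. This exceeds (\ref{left}) by
$2.5\pm0.8$~mb. All the schemes in (B) are therefore disfavoured at about three
standard deviations, whatever their function $U$, their radius and their slope.

\medskip\noindent{\bf The continuation.}
The data call for a small real part, so (C) singles out (\ref{sat}). We fix its
only parameter from the total cross sections, without using $\rho$. The 15 values
of $\sigma_{tot}$ give $\chi^2=28.6$, 28.0 and 28.3 for $\sigma_\infty=18$, 18.5
and 19~mb. With Table~1 held fixed, this means
\begin{equation}
\sigma_\infty=18.5\pm0.7\ {\rm mb}.
\end{equation}
Eq.~(\ref{trap}) then gives the real parts shown in Table~2, and in particular
\begin{equation}\label{main}
\rho(541\ {\rm GeV})=0.143,\qquad \rho(13\ {\rm TeV})=0.106 .
\end{equation}
All four measurements of $\rho$ are reproduced within one standard deviation. The
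fall of $\rho$ between the $Sp\bar pS$ and the LHC comes from the saturation of
the hard term.

\begin{table}[t]
\centering\small
\begin{tabular}{|r|l|l|c|c||c|c||c|c|}\hline
$\sqrt s$ (GeV) & Experiment & $\sigma_{tot}$ & $\sigma_0$ & $h$
 & eq.~(\ref{sat}) & $\chi^2$ & eq.~(\ref{quad}) & $\chi^2$\\ \hline\hline
200 & STAR~\cite{STAR} & $54.67\pm1.40$ & 48.18 & 4.58 & 51.85 & 4.1 & 51.54 & 5.0\\ \hline
541 & UA4/2~\cite{SPS} & $63.0\pm2.1$ & 55.19 & 11.23 & 62.18 & 0.2 & 60.95 & 1.0\\ \hline
546 & UA4~\cite{SPS} & $61.9\pm1.5$ & 55.26 & 11.32 & 62.28 & 1.3 & 61.05 & 0.4\\
 & CDF~\cite{TeV} & $61.26\pm0.93$ &&&&&&\\ \hline
900 & UA5~\cite{SPS} & $65.3\pm1.66$ & 59.24 & 17.75 & 68.30 & 3.3 & 66.54 & 0.6\\ \hline
1800 & E710~\cite{TeV} & $72.8\pm3.1$ & 65.36 & 33.12 & 77.23 & 9.4 & 75.06 & 7.7\\
 & E811~\cite{TeV} & $71.42\pm2.41$ &&&&&&\\
 & CDF & $80.03\pm2.24$ &&&&&&\\ \hline
2760 & TOTEM~\cite{TOTEM} & $84.7\pm3.3$ & 69.48 & 48.66 & 82.88 & 0.3 & 80.81 & 1.4\\ \hline
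7000 & TOTEM & $98.0\pm2.5$ & 79.48 & 112.4 & 95.37 & 1.1 & 94.72 & 1.9\\
 & ATLAS~\cite{ATLAS} & $95.35\pm1.36$ &&&&&&\\ \hline
8000 & TOTEM & $101.7\pm2.9$ & 81.04 & 126.8 & 97.18 & 3.9 & 96.87 & 3.5\\
 & ATLAS & $96.07\pm0.92$ &&&&&&\\ \hline
13000 & TOTEM & $110.6\pm3.4$ & 86.95 & 196.3 & 103.86 & 4.5 & 104.98 & 2.8\\
 & ATLAS & $104.7\pm1.1$ &&&&&&\\ \hline\hline
 & & $\rho$ & $(\rho\sigma)_0$ & $\RR\sigma_H$ &&&&\\ \hline\hline
541 & UA4/2 & $0.135\pm0.015$ & 6.01 & 2.91 & 0.1433 & 0.3 & 0.1347 & 0.0\\ \hline
8000 & TOTEM~\cite{TOTEMrho} & $0.12\pm0.03$ & 9.26 & 1.50 & 0.1108 & 0.1 & 0.1313 & 0.1\\ \hline
13000 & TOTEM & $0.10\pm0.01$ & 9.96 & 1.10 & 0.1064 & 1.0 & 0.1288 & 16.2\\
 & ATLAS & $0.098\pm0.011$ &&&&&&\\ \hline\hline
\multicolumn{5}{|l||}{LHC only (10 points)} && 10.9 && 26.0\\
\multicolumn{5}{|l||}{All (19 points)} && 29.4 && 40.6\\ \hline
\end{tabular}
\caption{The saturated hard pomeron ($\sigma_\infty=18.5$ mb) and the $\log^2s$
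form ($c=0.262$ mb). Cross sections are in mb, and $\chi^2$ is summed over the
points at each energy. The data from 541 to 1800 GeV are for $\bar pp$.}
\end{table}

The fit of~\cite{CLMS} is only slightly disturbed. We leave its meson and photon
amplitudes as they are. For protons, the cross section is lowered by
$h-\sigma_H=\sigma_\infty z^2/(1+z)$, with $z=h/\sigma_\infty$. This is an
increasing convex function of $y$, so by (\ref{R}) its real part also increases
with energy. Both shifts are thus largest at 62.4~GeV, where the hadronic data of
that fit end. There, $\sigma_{tot}$ changes by $-0.13$~mb and $\rho$ by $-0.008$,
less than the experimental errors at that energy. At 20~GeV the changes are
$-0.02$~mb and $-0.0014$.

The result does not depend on the soft pole violating the Froissart bound. Above
13~TeV, one can replace that term, $\sigma_S=Se^{\eps_oy}$, by its second-order
Taylor polynomial in $y$. The whole cross section then grows as $\log^2s$. To
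leading order in $\eps_o$, (\ref{R}) shows that $\rho\sigma_{tot}$ at 13~TeV drops
by $\pi^3\eps_o^3\sigma_S/48=0.02$~mb.

\medskip\noindent{\bf Comparison with $\log^2s$.}
The COMPETE parametrisation, as tabulated in~\cite{PDG}, reads for a beam $a$
\begin{equation}\label{comp}
\sigma_{ap}=Z_a+BL^2+Y_a\,s^{-0.458}\mp Y'_a\,s^{-0.545},\qquad L=\ln(s/s_0),
\end{equation}
with $s$ in GeV$^2$, $B=0.308$~mb and $\sqrt{s_0}=5.38$~GeV. For $a=p,\pi,K$, one
has $Z_a=35.45$, 20.86, 17.91~mb and $Y_a=42.53$, 19.24, 7.1~mb, and
$Y'_p=33.34$~mb.

We give this form the same freedom as (\ref{sat}). We keep its reggeons, and the
value and slope of its pomeron term at 62.4~GeV, and we adjust the curvature:
\begin{equation}\label{quad}
Z_p+BL^2\ \to\ (42.85+3.02\,\tau)\ {\rm mb}+c\,\tau^2,\qquad \tau=y-8.267 .
\end{equation}
The best value for the 19 points is $c=0.262$~mb. It gives $\chi^2=40.6$, against
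29.4 for the saturated hard pomeron. In both totals, 14.9 units come from
disagreements between experiments at the same energy, which no curve can remove.

The gain comes from $\rho$ at 13~TeV. On $\sigma_{tot}$ alone, (\ref{quad}) does
slightly better (24.3 against 28.0). If its slope is freed as well, (\ref{quad})
reaches $\chi^2\approx31$, for a slope of 3.66~mb and $c=0.195$~mb. It then lies
2~mb below (\ref{comp}) at 20~GeV, so that the low-energy fit would have to be
redone.

\medskip\noindent{\bf The hierarchy of couplings.}
Suppose that the rise is universal, so that the $C=+1$ cross sections of $pp$ and
$ap$ differ only by a constant $Z_p-Z_a$ and by a multiple of $e^{\eps_+y}$. Fit
both with three poles, on the same points and with the same weights. The fit is
linear, so we can apply (D) to the difference. As $q(\eps_+)=0$ and
$q(0)=\eps_o\eps_+$, we obtain
\begin{equation}\label{sign}
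H_a-H_p=(Z_p-Z_a)\,
\frac{(\alpha_o-1)(1-\alpha_+)}{(\alpha_h-\alpha_o)(\alpha_h-\alpha_+)}\,
e^{-\eps_h\xi}.
\end{equation}
For any intercepts with $\alpha_h>\alpha_o>1>\alpha_+$, the hadron with the
smaller constant term must receive the larger hard coupling. The reason is that a
soft pole provides a rise proportional to the cross section. For a small hadron
this falls short of the universal rise, and the hard pole supplies the rest.

We can also obtain the size of the couplings, with no assumption of common points
or weights. Take the intercepts of Table~1, and apply (D) to the $C=+1$ part of
(\ref{comp}), now with $y=\ln s$. Then $\Lambda_a=e^{-0.45y}N_a/0.3176$, where
\begin{equation}\label{N}
N_a=B\,(2+0.6384L-0.02854L^2)-0.02854\,Z_a+0.03503\,Y_a\,e^{-0.458y}.
\end{equation}

Each $\Lambda_a$ has a single maximum between 5 and 63~GeV. To see this, note that
$\Lambda_a'$ has the sign of $W=N_a'-0.45N_a$. This is a quadratic minus a positive
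multiple of $e^{-0.458y}$, so $W'$ is convex. As $W'<0$ at 63~GeV, $W$ either
falls throughout, or rises and then falls. It is positive at 5~GeV, where it
equals 0.08, 0.06 and 0.11~mb for $p$, $\pi$ and $K$. It therefore changes sign at
most once. The range of $\Lambda_a$ is thus fixed by its end points and its
maximum, which are given in Table~3.

\begin{table}[h]
\centering
\begin{tabular}{|c|ccccc|c||c|}\hline
$\sqrt s$ (GeV) & 5 & 10 & 25 & 35 & 63 & maximum & $H_a$ in \cite{CLMS}\\ \hline\hline
$\Lambda_p$ & $-0.159$ & 0.016 & 0.091 & 0.091 & 0.076 & 0.092 (29 GeV) & $0.10\pm0.02$\\
$\Lambda_\pi$ & 0.277 & 0.339 & 0.258 & 0.218 & & 0.340 (9 GeV) & $0.28\pm0.03$\\
$\Lambda_K$ & 0.252 & 0.372 & 0.285 & 0.240 & & 0.372 (10 GeV) & $0.30\pm0.03$\\ \hline
\end{tabular}
\caption{The function (\ref{mv}) for the curves (\ref{comp}), in GeV$^{-2}$.}
\end{table}

Hence, for any weights and any points in 5--63~GeV for protons and in 5--35~GeV
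for mesons, a three-pole fit to these curves returns, in GeV$^{-2}$,
\begin{equation}\label{ranges}
H_p<0.093,\qquad 0.21<H_\pi<0.35,\qquad 0.23<H_K<0.38 .
\end{equation}
All three couplings of~\cite{CLMS} agree with these ranges within their errors.
Protons are different because the first two terms of (\ref{N}) nearly cancel for
them: at 25~GeV, the cancellation would be exact for $Z_a=39.8$~mb.

The bounds (\ref{ranges}) concern smooth curves, fitted at fixed intercepts. The
fit of~\cite{CLMS} also involves the scatter of the data, $\rho$, and kinematic
corrections of order $1/s$, so we do not claim to reproduce it exactly.

\section{Outlook}

We have extended the two-pomeron description of forward proton data to 13~TeV
with one new parameter. The LHC cross sections do not rule it out, although they
lie below the 117~mb of~\cite{C07}. Where ref.~\cite{CLMS} found it as good as
the $\log^2s$ form, it now also accounts for a value of $\rho$ which that form
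misses. At 100~TeV, it gives $\sigma_{tot}=135$~mb and $\rho=0.101$, against
144~mb and 0.117 for (\ref{quad}).

The hierarchy of couplings needs no size effect, as it follows from the universal
rise. For the same reason, it cannot be taken as evidence that the hard
singularity is the one seen in DIS. Factorisation would then make the hard part
of the pion structure function 2.8 times that of the proton, and the soft part
0.6 times. Leading-neutron data are instead well described by pion and proton
structures that are proportional at small $x$~\cite{KT}.

Our analysis has three limitations. First, the comparison in Table~2 holds the
low-energy parameters fixed, and only a global refit of both models can turn it
into a statistical preference. Second, it relies on the published values of $\rho$
at 13~TeV, and the TOTEM extraction has been questioned~\cite{DL19}. Third, we
work at $t=0$ and keep the soft pomeron as a simple pole up to 13~TeV, so that
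partial-wave unitarity and the elastic differential cross section remain to be
studied.

\end{document}
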